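\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\Hs}{{\mathcal H}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\set}[1]{{\lbrace #1 \rbrace}}

\begin{document}
\title[Majority Tournaments and Simple Games]{The Domination Number of Majority Tournaments and the Dimension of Simple Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the largest domination number of a tournament obtained by majority vote from $2k-1$ linear orders is $\Theta(k\log k)$.
This closes the gap between $k/\log k$ and $k\log k$ left by Alon, Brightwell, Kierstead, Kostochka and Winkler.
We also show that the largest dimension of a simple game with $n$ players is $\Theta(2^n/n^{3/2})$.
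The second proof adapts the method by which Reading bounded the order dimension of a poset of regions: color a conflict graph, and encode each color class as a binary number.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Given $2k-1$ linear orders on a finite set $V$, say that $y$ \emph{beats} $x$ if $y$ is above $x$ in at least $k$ of them.
The resulting tournament is a \emph{$k$-majority tournament}.
A set $S\subseteq V$ is \emph{dominating} if every vertex outside $S$ is beaten by a vertex in $S$.
Let $F(k)$ be the least $t$ such that every $k$-majority tournament has a dominating set with at most $t$ elements.
All logarithms are natural.

\begin{theorem}
\label{domination}
As $k\to\infty$, we have $F(k)\ge\left(\frac1{500}-o(1)\right)k\log k$.
Consequently $F(k)=\Theta(k\log k)$.
\end{theorem}

Kierstead and Trotter conjectured that $F(k)$ is finite.
Alon, Brightwell, Kierstead, Kostochka and Winkler~\cite{ABKKW} proved this by showing that
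\[C_1\,k/\log k\le F(k)\le C_2\,k\log k\qquad(k\ge2)\]
for absolute positive constants $C_1$ and $C_2$.
Fidler~\cite{Fidler} sharpened the numerical bounds, but to our knowledge neither order of magnitude has been improved.
Theorem~\ref{domination} raises the lower bound by a factor of order $\log^2k$.
Its second assertion follows from the first and the upper bound just quoted.

We also settle a second extremal problem about voting.
A \emph{simple game} on the players $[n]=\set{1,\ldots,n}$ is a family $\W$ of \emph{winning} subsets of $[n]$ which is closed under supersets, contains $[n]$ and omits $\emptyset$.
The remaining subsets are \emph{losing}.
The game is \emph{weighted} if there are nonnegative weights on the players and a quota such that a set wins exactly when its weight reaches the quota.
The \emph{dimension} of $\W$ is the least number of weighted games whose intersection is $\W$.
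Let $d(n)$ be the largest dimension of a simple game on $[n]$.

\begin{theorem}
\label{games}
For $n\ge 2$,
\[\frac1n\binom n{\lfloor n/2\rfloor}\le d(n)\le\frac{3\sqrt3+o(1)}n\binom n{\lfloor n/2\rfloor}.\]
In particular $d(n)=\Theta(2^n/n^{3/2})$.
\end{theorem}

Taylor and Zwicker~\cite{TZ} gave games of exponential dimension, and the upper bound $\binom n{\lfloor n/2\rfloor}$.
The lower bound in Theorem~\ref{games} is due to Olsen, Kurz and Molinero~\cite{OKM}.
The best earlier upper bound known to us is Olsen's~\cite{Olsen}, by the size of a binary covering code of radius one.
Such a code has at least $2^n/(n+1)$ words, so Theorem~\ref{games} gains a factor of order $\sqrt n$.

The method for games comes from Reading's work on hyperplane arrangements~\cite{Reading}.
To bound the order dimension of a poset of regions, he records conflicts between hyperplanes in a digraph, and partitions the hyperplanes into acyclic classes.
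Each class, suitably ordered, assigns a binary number to every region, and this one number does the work of all the hyperplanes in the class.
For Coxeter arrangements his bound becomes a chromatic number.
We use two analogues of that bound.

A \emph{block} on a set $V$ is an ordered pair $(A,B)$ of disjoint subsets of $V$.
It \emph{favors} $y$ over $x$ if $y\in A$ and $x\in B$, and its \emph{support} is $A\cup B$.
For a finite indexed family $\Hs$ of blocks, let $\mu(y,x)$ be the number of blocks favoring $y$ over $x$.
The \emph{conflict graph} $G(\Hs)$ joins two blocks when their supports meet.

\begin{theorem}
\label{blocks}
If $G(\Hs)$ has a proper coloring with $K$ colors, then there is a $(K+1)$-majority tournament on $V$ in which $y$ beats $x$ whenever $\mu(y,x)>\mu(x,y)$.
\end{theorem}

For games, two sets of players conflict when neither contains the other.
By Dilworth's theorem, the chromatic number of the conflict graph on a family $\C$ of sets is the \emph{width} of $\C$, the size of its largest antichain.

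\begin{theorem}
\label{width}
Let $\C$ be a family of subsets of $[n]$, and let $\W$ be a simple game on $[n]$.
Suppose that every maximal losing set differs from some member of $\C$ in at most one player.
Then the dimension of $\W$ is at most twice the width of $\C$.
\end{theorem}

Theorem~\ref{blocks} is in substance a classical device: pairs of voters who cancel except on prescribed comparisons appear in~\cite{McGarvey,Stearns,Erdos-Moser}.
What is new in the proof of Theorem~\ref{domination} is the choice of the color classes.
As in~\cite{Reading}, they are controlled by a set much smaller than the structure being represented.
Our tournament has $\exp(\Theta(k\log k))$ vertices, but its blocks are determined by colorings of only about $k^3$ \emph{names}, which is few enough for a union bound.
In Theorem~\ref{width}, the binary numbers allow one weighted game to serve a whole chain in $\C$ rather than a single member.
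This is the source of the factor $\sqrt n$.

Section~\ref{words} introduces the binary numbers and proves Theorem~\ref{blocks}.
The colorings of names are constructed in Section~\ref{names}, and are used in Section~\ref{dom} to prove Theorem~\ref{domination}.
Section~\ref{chains} proves Theorem~\ref{width}, from which Theorem~\ref{games} is deduced in Section~\ref{dim}.
Some remaining problems are collected in Section~\ref{comments}.

\section{Binary words}
\label{words}
In this section we define the maps used throughout the paper, and apply them to blocks.

Let $I=(U_1,\ldots,U_s)$ be a list of subsets of $V$.
Following~\cite{Reading}, let $\eta_I(x)$ be the number with $s$ binary digits whose $i$th digit from the left is $1$ exactly when $x\in U_i$.
Since each power of two exceeds the sum of the smaller ones, we have the following rule.

\begin{lemma}
\label{first}
We have $\eta_I(y)>\eta_I(x)$ if and only if some set in $I$ contains exactly one of $x$ and $y$, and the first such set contains $y$.
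\qed
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{blocks}]
Consider one color class $(A_1,B_1),\ldots,(A_s,B_s)$.
Its supports $U_i=A_i\cup B_i$ are pairwise disjoint.
Blocks of the form $(\emptyset,B)$ favor nothing, so by adding one we may assume that the $U_i$ cover $V$.
Put
\[I=(U_1,A_1,U_2,A_2,\ldots,U_s,A_s),\qquad I'=(U_s,A_s,\ldots,U_2,A_2,U_1,A_1).\]
Order $V$ by $\eta_I$, breaking ties by a fixed linear order.
Order it again by $\eta_{I'}$, breaking ties by the reverse of that fixed order.

Let $x\neq y$, and apply Lemma~\ref{first}.
If $x$ and $y$ lie in different supports, the two orders disagree on them.
If both lie in one $A_i$, or both in one $B_i$, then they are tied under both maps, and again the orders disagree.
If $y\in A_i$ and $x\in B_i$, both orders put $y$ above $x$.

Doing this for each class gives $2K$ orders.
Among them, the number with $y$ above $x$ exceeds the number with $x$ above $y$ by $2\mu(y,x)-2\mu(x,y)$.
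Add one arbitrary order.
This changes the margin by $1$, so $y$ beats $x$ whenever $\mu(y,x)>\mu(x,y)$.
\end{proof}

\section{Colorings of names}
\label{names}
In this section we construct the data which will determine the blocks.
The gain of a logarithm comes from finding an unusually rich member of a random family.
A similar effect underlies the lower bound for $\varepsilon$-nets in~\cite{KPW}.

Let $K$ be a large integer, and put
\[L=\log K,\qquad t=\lfloor KL/500\rfloor.\]
Let $Z$ be a set of $N=K^3$ \emph{names}.
We consider maps $h_1,\ldots,h_K:Z\to\set{0,1,\ldots,K}$, and call their indices \emph{rounds}.
A name $z$ is \emph{free} in round $a$ if $h_a(z)=0$, and otherwise it has \emph{color} $h_a(z)$ in that round.
For $D\subseteq Z$ with $1\le|D|\le t$, define
\[j(D)=\left\lfloor\frac{L}{2\log(KL/|D|)}\right\rfloor.\]
A round is \emph{rich} for $D$ if some color $c\in[K]$ is taken in that round by at least $j(D)$ names of $D$.

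\begin{proposition}
\label{scheme}
For all sufficiently large $K$, the maps $h_a$ can be chosen with the following properties.
\begin{enumerate}
\item[(i)] For distinct names $z$ and $w$, there are at least $K/5$ rounds in which $z$ is free and $w$ is not.
\item[(ii)] For rounds $a\neq a'$ and colors $c,c'\in[K]$, at most $N/K$ names $z$ have $h_a(z)=c$, and at most $N/K^2$ have both $h_a(z)=c$ and $h_{a'}(z)=c'$.
\item[(iii)] For every $D\subseteq Z$ with $\sqrt K\le|D|\le t$, at most $K/100$ rounds fail to be rich for $D$.
\end{enumerate}
\end{proposition}

We use an inequality of Mallows~\cite{Mallows}.
If $(X_0,\ldots,X_K)$ has a multinomial distribution, then for all $b_0,\ldots,b_K$,
\begin{equation}
\label{mallows}
\Pr(X_c\le b_c\text{ for all }c)\le\prod_c\Pr(X_c\le b_c).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{scheme}]
Choose the values $h_a(z)$ independently, each equal to $0$ with probability $1/2$ and to each $c\in[K]$ with probability $1/(2K)$.
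We show that each property fails with probability $o(1)$.

For fixed $z$ and $w$, the number of rounds in (i) is binomial with parameters $K$ and $1/4$.
By Hoeffding's inequality it is below $K/5$ with probability at most $e^{-K/200}$.
There are at most $K^6$ pairs of names.

The counts in (ii) are binomial, with means $K^2/2$ and $K/4$.
By Chernoff's inequality, each exceeds twice its mean with probability at most $e^{-K/12}$.
There are at most $2K^4$ such counts.

For (iii), fix $D$ and write $r=|D|$, $\theta=r/(KL)$ and $j=j(D)$.
If $j=0$ then every round is rich, so suppose $j\ge1$.
Since $\theta\le1/500$, we have $j\le L/2\le r$, and hence $r/(2Kj)\ge\theta$.
The probability that a given color is taken by exactly $j$ names of $D$ in a given round is
\[\binom rj(2K)^{-j}\left(1-\frac1{2K}\right)^{r-j}\ge\left(\frac r{2Kj}\right)^je^{-r/K}\ge\theta^jK^{-1/500}.\]
The definition of $j$ gives $\theta^j\ge K^{-1/2}$, so this probability is at least $K^{-2/3}$.
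Apply~\eqref{mallows} to the numbers of names of $D$ taking each value, with $b_0=r$ and $b_c=j-1$ for $c\in[K]$.
It shows that a given round fails to be rich with probability at most
\[(1-K^{-2/3})^K\le\exp(-K^{1/3}).\]
The rounds are independent, so the probability that more than $K/100$ of them fail is at most $2^K\exp(-K^{4/3}/100)$.
The number of sets $D$ is at most $(N+1)^t\le\exp(KL^2)$.
The product of these two bounds tends to zero.
\end{proof}

\section{Domination in majority tournaments}
\label{dom}
In this section we prove Theorem~\ref{domination}.
Let $K=k-1$ be large, and fix maps $h_a$ as in Proposition~\ref{scheme}.

The vertex set is $V=Z\times[K]^K$.
We think of $x=(z,p)$ as a vertex with name $z$ which points at the color $p_a$ in each round $a$ in which $z$ is free.
For $a,c\in[K]$, let $H_{a,c}$ be the block $(A_{a,c},B_{a,c})$ with
\[A_{a,c}=\set{(z,p):h_a(z)=0,\ p_a=c},\qquad B_{a,c}=\set{(z,p):h_a(z)=c}.\]
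For fixed $a$, the blocks $H_{a,c}$ have pairwise disjoint supports.
Thus the rounds properly color the conflict graph, and Theorem~\ref{blocks} supplies a $k$-majority tournament on $V$.

Let $S\subseteq V$ with $|S|\le t$.
We will find a vertex $y\notin S$ which beats every member of $S$.
First we choose its name, so that few blocks favor members of $S$ over it.
For $x=(w,p)\in V$ and $z\in Z$, let
\[\nu_x(z)=|\set{a\in[K]:h_a(z)=p_a}|.\]
Every vertex $y$ with name $z$ satisfies $\mu(x,y)\le\nu_x(z)$.

\begin{lemma}
\label{name}
There is a name $z$, not the name of any member of $S$, such that
\[\sum_{x\in S}(\nu_x(z)+1)^2\le6t.\]
\end{lemma}
\begin{proof}
Fix $x$.
By Proposition~\ref{scheme}(ii), the averages of $\nu_x$ and of $\nu_x(\nu_x-1)$ over $Z$ are both at most $1$.
Since $(\nu+1)^2=\nu(\nu-1)+3\nu+1$, the displayed sum has average at most $5t$ over $Z$.
At most $t\le N/6$ names occur in $S$, so its average over the other names is at most $6t$.
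\end{proof}

Fix such a name $z$.
To each name $w$ occurring in $S$ assign the \emph{demand}
\[e(w)=\max\set{\nu_x(z)+1:x\in S\text{ has name }w}.\]
By Lemma~\ref{name},
\begin{equation}
\label{squares}
\sum_we(w)^2\le6t.
\end{equation}

Next we choose the colors at which $y$ points.
A \emph{step} consists of selecting an unused round $a$ in which $z$ is free, and a color $c\in[K]$.
We then set $p_a=c$, mark the round as used, and subtract $1$ from every positive demand $e(w)$ with $h_a(w)=c$.
Steps preserve~\eqref{squares}.

\begin{lemma}
\label{steps}
Some sequence of steps reduces all demands to zero.
\end{lemma}
\begin{proof}
At any stage, let $D$ be the set of names with positive demand, let $\Delta$ be the total demand, and put $\delta=\Delta/(KL)$.
Then $|D|\le t$, and the Cauchy--Schwarz inequality together with~\eqref{squares} gives $\Delta^2\le6t|D|$.
Therefore
\begin{equation}
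\label{delta}
\delta\le\frac{\sqrt6}{500}<\frac1{200}\qquad\text{and}\qquad|D|\ge\delta^2KL.
\end{equation}

The first phase lasts as long as $\Delta>K/100$.
During this phase $\delta>1/(100L)$, so~\eqref{delta} gives $|D|\ge\sqrt K$ for large $K$.
It also gives
\[j(D)\ge\left\lfloor\frac L{4\log(1/\delta)}\right\rfloor\ge\frac L{5\log(1/\delta)},\]
where the last inequality holds for large $K$ because $\log(1/\delta)<\log(100L)$.
Each step of this phase uses a round which is rich for the current $D$, and a color taken by at least $j(D)$ names of $D$.
Such a step lowers $\delta$ by at least $1/(5K\log(1/\delta))$.

To count these steps, put
\[\Psi(\delta)=\int_0^\delta\log(1/u)\,du.\]
The integrand is decreasing, so each step lowers $\Psi(\delta)$ by at least $1/(5K)$.
Initially $\Psi(\delta)\le\Psi(1/200)=(1+\log200)/200<0.032$, and $\Psi(\delta)$ is never negative.
Hence at no time have more than $0.16K$ such steps been made.
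By Proposition~\ref{scheme}(i), the name $z$ is free in at least $0.2K$ rounds.
By (iii), at most $0.01K$ rounds are not rich for the current $D$.
So a suitable unused round is always available, and the first phase can be completed.

In the second phase, each step selects a name $w$ with positive demand, an unused round $a$ in which $z$ is free and $w$ is not, and the color $h_a(w)$.
Each such step lowers $\Delta$, so there are at most $0.01K$ of them, and at most $0.17K$ rounds are ever used.
Since $w\neq z$, Proposition~\ref{scheme}(i) guarantees that the required round exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{domination}]
Carry out the steps of Lemma~\ref{steps}, choose $p_a$ arbitrarily in the unused rounds, and let $y=(z,p)$.
Then $y\notin S$, by the choice of $z$.

Let $x\in S$ have name $w$.
Each step which lowered the demand of $w$ provides a block $H_{a,c}$ favoring $y$ over $x$, and different steps provide different blocks.
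The initial demand of $w$ was at least $\nu_x(z)+1$, so
\[\mu(y,x)\ge\nu_x(z)+1>\mu(x,y).\]
Thus $y$ beats every member of $S$, and $S$ is not dominating.
It follows that $F(k)>t=\lfloor(k-1)\log(k-1)/500\rfloor$ for all large $k$.
\end{proof}

\section{Chains and weighted games}
\label{chains}
In this section we prove Theorem~\ref{width} by attaching two weighted games to a chain.

A list of distinct players gives a list of subsets of $2^{[n]}$, each player being replaced by the collection of sets containing it.
The map $\eta$ of Section~\ref{words} is then the weight function which gives the listed players the weights $2^{q-1},\ldots,2,1$, where $q$ is the length of the list.
All other players have weight $0$.

For the next two lemmas, fix a chain $C_1\subsetneq\cdots\subsetneq C_s$ of subsets of $[n]$, and a nonempty antichain $\I$ with $[n]\notin\I$.
Each $X\in\I$ is assigned an \emph{index} $i\in[s]$, and every index is used.
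The \emph{level} of a player is the least $i$ such that $C_i$ contains it, or $s+1$ if there is no such $i$.
Write $\I^\downarrow$ for the family of subsets of members of $\I$.

\begin{lemma}
\label{minus}
Suppose that each $X\in\I$ of index $i$ is either $C_i$ or $C_i-\set v$ for some $v\in C_i$.
Then $\I^\downarrow$ is the family of losing sets of a weighted game.
\end{lemma}
\begin{proof}
When $X=C_i-\set v$, call $v$ the \emph{pivot} of $X$.
Two members with the same pivot would be comparable, so the pivots are distinct.
A member of index $i>1$ cannot contain a member of index $1$.
It therefore has a pivot, and that pivot lies in $C_1$.
Thus the set $P$ of pivots is contained in $C_1$, and only $C_1$ can be a member without a pivot.

Call the players not in $C_1$ \emph{outsiders}.
Give each outsider a rank equal to its level, and give the pivot of a member of index $i$ the rank $i+\frac12$.
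List the outsiders and pivots in weakly decreasing order of rank, and let $\eta$ be the corresponding map.

A set $Y$ is contained in the member $C_i-\set v$ if and only if $v\notin Y$ and no outsider in $Y$ precedes $v$ in the list.
This holds for some pivot $v$ exactly when the first listed player on which $Y$ and $P$ differ belongs to $P$.
By Lemma~\ref{first}, that is the condition $\eta(Y)<\eta(P)$.
So if $C_1\notin\I$, the weights $\eta$ and the quota $\eta(P)$ define the required game.

If $C_1\in\I$, use the quota $\eta(P)+1$ instead.
This is correct because every $Y\subseteq C_1$ has $\eta(Y)\le\eta(P)$, and $\eta(Y)=\eta(P)$ implies $Y\subseteq C_1$.
\end{proof}

\begin{lemma}
\label{plus}
Suppose that each $X\in\I$ of index $i$ is $C_i\cup\set v$ for some $v\notin C_i$.
Then $\I^\downarrow$ is the family of losing sets of a weighted game.
\end{lemma}
\begin{proof}
Again call $v$ the pivot of $X$, and note that the pivots are distinct.
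Let $X^*$ be a member of index $s$.
Its pivot lies outside $C_s$.
The same is true of every other member, which would otherwise be contained in $X^*$.

List the players of $C_s$ in weakly decreasing order of level, and give them the weights defined by the corresponding map $\eta$.
Each $C_i$ is a final segment of the list, so a set $Y\subseteq C_s$ is contained in $C_i$ if and only if $\eta(Y)\le\eta(C_i)$.
Let $Q=2^{|C_s|+1}$, so that $\eta(C_s)<Q/2$.
Give the pivot of a member of index $i$ the weight $Q-\eta(C_i)$, and give every remaining player the weight $Q+1$.
Take the quota to be $Q+1$.

Any two pivots together weigh more than $Q$.
Hence a set $Y$ loses exactly when either $Y\subseteq C_s$, or $Y$ consists of the pivot of a member of some index $i$ together with a subset of $C_i$.
Since $C_s\subseteq X^*$, these are precisely the sets in $\I^\downarrow$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{width}]
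By Dilworth's theorem, $\C$ can be partitioned into a number of chains equal to its width.
Assign each maximal losing set $X$ of $\W$ to a member $C\in\C$ from which it differs in at most one player.
For each chain, divide the sets $X$ assigned to its members into two classes, according as $X\subseteq C$ or $X\supsetneq C$.

Each class $\I$ is an antichain not containing $[n]$.
If it is nonempty, discard the members of the chain which it does not use, and apply Lemma~\ref{minus} or Lemma~\ref{plus}.
This gives a weighted game whose family of losing sets is $\I^\downarrow$.
A set loses in $\W$ if and only if it lies in $\I^\downarrow$ for some class $\I$.
Hence $\W$ is the intersection of these games.
\end{proof}

\section{The dimension of simple games}
\label{dim}
In this section we prove Theorem~\ref{games}.
The family $\C$ will be a covering code on some of the players, and unrestricted on the others.

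A family $\C_0$ of subsets of $[m]$ is a \emph{covering code of radius one} if every subset of $[m]$ differs from some member of $\C_0$ in at most one element.
Kabatyanskii and Panchenko~\cite{KP} proved that such codes exist with $(1+o(1))2^m/m$ members as $m\to\infty$.
Their theorem is needed only for the constant $3\sqrt3$.
The Hamming codes, which have $2^m/(m+1)$ members when $m+1$ is a power of two, already give the order of magnitude.

\begin{proof}[Proof of Theorem~\ref{games}]
Let $m=\lfloor2n/3\rfloor$, let $\C_0$ be a code as in~\cite{KP}, and put
\[\C=\set{C\cup T:C\in\C_0,\ T\subseteq[n]-[m]}.\]
Every subset of $[n]$ differs from a member of $\C$ in at most one player.
By Sperner's theorem, an antichain in $\C$ has at most $\binom{n-m}{\lfloor(n-m)/2\rfloor}$ members with any given $C$.
Theorem~\ref{width} and Stirling's formula now give
\[d(n)\le(2+o(1))\,\frac{2^m}m\cdot2^{n-m}\sqrt{\frac2{\pi(n-m)}}=\frac{3\sqrt3+o(1)}n\binom n{\lfloor n/2\rfloor}.\]

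For completeness we recall the lower bound of~\cite{OKM}, which uses the codes of Graham and Sloane~\cite{GS}.
Classify the $\lfloor n/2\rfloor$-subsets of $[n]$ by the sum of their elements modulo $n$, and let $\I$ be a largest class.
No member of $\I$ is obtained from another by exchanging a single player.
Let $\W$ be the game whose family of losing sets is $\I^\downarrow$.

Suppose that distinct $X,X'\in\I$ both lose in a weighted game containing $\W$.
Exchange a player of $X-X'$ with a player of $X'-X$.
The two resulting sets have size $\lfloor n/2\rfloor$ and are not in $\I$, so both win.
But their total weight equals that of $X$ and $X'$, a contradiction.
Thus the dimension of $\W$ is at least $|\I|\ge\frac1n\binom n{\lfloor n/2\rfloor}$.
\end{proof}

\section{Comments and questions}
\label{comments}

\subsection*{The constants}
We have determined the orders of magnitude of $F(k)$ and $d(n)$, but not their asymptotic values.
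No effort was made to optimize the constant $1/500$.
Does $F(k)/(k\log k)$ converge?
For games, the lower bound argument applies to any constant weight code of minimum distance four.
So replacing $3\sqrt3$ by a constant less than $2$ would improve the elementary packing bound for such codes of weight $\lfloor n/2\rfloor$.

\subsection*{The number of vertices}
Every tournament on $V$ has a dominating set of size at most $1+\log_2|V|$.
The tournament of Section~\ref{dom} has $K^{K+3}$ vertices, so its domination number is within a constant factor of this bound.
It is nevertheless generated by only $O(\log|V|/\log\log|V|)$ linear orders.
Can the maps of Proposition~\ref{scheme} be constructed explicitly?

\subsection*{Typical games}
The quantity $2^n/n^{3/2}$ is also the order of the largest antichain of minimum distance three~\cite{GHNS}.
The games which attain our bound come from codes, and so are very special.
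Do almost all simple games on $[n]$ have dimension of the same order?

\begin{thebibliography}{99}

\bibitem{ABKKW}
N. Alon, G. Brightwell, H. A. Kierstead, A. V. Kostochka and P. Winkler,
\textit{Dominating sets in $k$-majority tournaments},
J. Combin. Theory Ser. B {\bf 96} (2006), 374--387.

\bibitem{Erdos-Moser}
P. Erd\H{o}s and L. Moser,
\textit{On the representation of directed graphs as unions of orderings},
Publ. Math. Inst. Hungar. Acad. Sci. {\bf 9} (1964), 125--132.

\bibitem{Fidler}
D. Fidler,
\textit{A recurrence for bounds on dominating sets in $k$-majority tournaments},
Electron. J. Combin. {\bf 18} (2011).

\bibitem{GS}
R. L. Graham and N. J. A. Sloane,
\textit{Lower bounds for constant weight codes},
IEEE Trans. Inform. Theory {\bf 26} (1980), 37--43.

\bibitem{GHNS}
B. Gunby, X. He, B. Narayanan and S. Spiro,
\textit{Antichain codes},
Bull. Lond. Math. Soc. {\bf 55} (2023).

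\bibitem{KP}
G. A. Kabatyanskii and V. I. Panchenko,
\textit{Unit sphere packings and coverings of the Hamming space},
Problems Inform. Transmission {\bf 24} (1988), 261--272.

\bibitem{KPW}
J. Koml\'os, J. Pach and G. Woeginger,
\textit{Almost tight bounds for $\varepsilon$-nets},
Discrete Comput. Geom. {\bf 7} (1992), 163--173.

\bibitem{Mallows}
C. L. Mallows,
\textit{An inequality involving multinomial probabilities},
Biometrika {\bf 55} (1968), 422--424.

\bibitem{McGarvey}
D. C. McGarvey,
\textit{A theorem on the construction of voting paradoxes},
Econometrica {\bf 21} (1953), 608--610.

\bibitem{Olsen}
M. Olsen,
paper bounding the dimension of simple games by binary covering codes.
(Cited from memory, without bibliographic details. No proof here depends on it.)

\bibitem{OKM}
M. Olsen, S. Kurz and X. Molinero,
\textit{On the construction of high dimensional simple games},
in Proceedings of ECAI 2016, IOS Press, 2016.

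\bibitem{Reading}
N. Reading,
\textit{The order dimension of the poset of regions in a hyperplane arrangement},
J. Combin. Theory Ser. A {\bf 104} (2003), 265--285.

\bibitem{Stearns}
R. Stearns,
\textit{The voting problem},
Amer. Math. Monthly {\bf 66} (1959), 761--763.

\bibitem{TZ}
A. D. Taylor and W. S. Zwicker,
Simple Games: Desirability Relations, Trading, Pseudoweightings,
Princeton Univ. Press, 1999.

\end{thebibliography}
\end{document}
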